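\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rt}{\varnothing}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumpt}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{\bf Nonendogeny of the Stationary Forest Fire\\
and of Frozen Percolation on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{{\it AMS 2020 subject classifications:} Primary 60K35; secondary 60J80, 60G55, 82C27.}}

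\begin{abstract}
In the stationary forest fire on the Poisson-weighted infinite tree, edges arrive at
Poisson times and a cluster burns at the moment it becomes infinite. Crane asked whether
the fires are a function of the arrival times. We show that they are not. Even if all
arrival times, past and future, and all fires up to time zero are known, no later fire
time can be predicted exactly with positive probability. Moreover, a fixed fraction of the
variance of the event that a given vertex burns before time $t$ remains unexplained as
$t\to0$. The proof traces a fire backwards, using the stationary law of the age process of
a vertex. The same argument shows that Aldous' frozen percolation is nonendogenous on every
supercritical Galton-Watson tree and on every regular tree of degree at least three. For
degree three this is a theorem of R\'ath, Swart and Terpai.
\end{abstract}

\section{Introduction}

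Forest fire models \cite{DS92} are among the standard examples of self-organized
criticality: slow growth drives a system towards a phase transition, and sudden
destruction prevents it from going any further. R\'ath and T\'oth \cite{RT09} made this
picture rigorous on the complete graph with $n$ vertices. In their model each edge appears
at rate $1/n$, each vertex is struck by lightning at rate $\lambda_n$, where
$1/n\ll\lambda_n\ll1$, and a strike removes all edges of the cluster that it hits. In the
limit $n\to\infty$ the cluster size distribution becomes critical and then stays critical.
The cluster of a tagged vertex was described in \cite{CFT15}, and the ages of the vertices
in \cite{CRY21}. Crane \cite{Cr18} constructed the corresponding stationary process on an
infinite tree. Every vertex acquires edges to new neighbors at rate one, and a cluster
loses all of its edges at the instant at which it becomes infinite.

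Lightning plays no part in the last description, in which the arrival times of the edges
are the only visible source of randomness. It is therefore natural to ask whether they
determine the fires. In the language of Aldous and Bandyopadhyay \cite{AB05}, is the
process \emph{endogenous}? Crane poses this problem in the introduction of \cite{Cr18},
where he calls it ``interesting and probably difficult''.

The question is older for frozen percolation, in which infinite clusters stop growing
instead of burning. Aldous \cite{Al00} constructed that process on the tree of degree
three. Its endogeny was undecided for about twenty years, until R\'ath, Swart and Terpai
\cite{RST21} disproved it. Their paper is the closest precursor of ours. They pass to a
scale invariant version of the binary tree, where the equation for the joint law of two
copies reduces to an ordinary differential equation, and they find a solution which is not
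concentrated on the diagonal. A variant in which freezing is allowed only at a geometric
sequence of times is treated in \cite{RSS22}. To our knowledge, regular trees of higher
degree have not been covered. The forest fire presents a further difficulty. A vertex burns
again and again, so the unknown is the joint law of two point processes, and each fire
erases some of the edges along which later fires could have arrived.

Our approach does not require the equation for two copies to be solved. One identity in it has a parallel in the work of
Hutzenthaler and Taylor \cite{HT10}, who studied stationary diffusions from population
genetics which are thrown to the boundary at a state-dependent rate. If that rate is
proportional to $w$ and the stationary density is $\pi$, then the time-reversed process
jumps \emph{off} the boundary, to a point with density proportional to $w\pi$, and these
jumps appear as a non-local boundary condition in the adjoint problem. The age of a vertex
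in the forest fire, that is, the time since it last burned, is a process of the same kind
with a drift in place of the diffusion. Its generator and stationary density are
\begin{equation}\label{eq:age}
  G\phi(a)=\phi'(a)+w(a)\bigl(\phi(0)-\phi(a)\bigr),\qquad
  w(a):=\tanh\frac a2,\qquad \pi(a):=w'(a)=\frac{1-w(a)^2}{2}.
\end{equation}
Since $\pi'=-w\pi$, the adjoint of $G$ with respect to $\pi$ is $\tilde G\psi=-\psi'$,
subject to
\begin{equation*}
  \psi(0)=\frac1\kappa\int_0^\infty\psi(a)w(a)\pi(a)\,da,\qquad
  \kappa:=\int_0^\infty w(a)\pi(a)\,da=\frac12 .
\end{equation*}
Thus the reversed process moves down at unit speed and jumps as soon as it reaches $0$. In
this piecewise deterministic setting the reversal is classical renewal theory (see also
\cite{LP13}), and the reversed process has the law of the time remaining until the next
fire. This is exactly the information that a vertex passes to its neighbor. We will use the
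density $\pi$ as a weight which is conserved when a fire is traced back, edge by edge,
towards infinity.

The following heuristic shows why such a conservation law rules out endogeny. Take two
copies of the forest fire whose edges are almost the same, and let $\eps$ be the chance
that a vertex has recently burned in one copy but not yet in the other. Suppose that the
first copy has a fire at time $s$. Call an edge on the path of this fire \emph{late} if the
second copy sends no fire through it before time $s+u$, and let $p(u)$ be the fraction of
late edges. A run of late edges ends when the second copy is ignited from a side branch,
which has probability of order $\eps+u$ per vertex. A run begins where the path is cut in
the second copy, and the rate of cuts hardly depends on $u$. Beginnings and ends must
balance, so $(\eps+u)p(u)$ is at least of order $\eps p(0)$. By symmetry $p(0)$ is about
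$1/2$ or more. Since $\eps$ is comparable to the mean delay, we arrive at
\begin{equation*}
  \eps\ \gtrsim\ \int_0^1p(u)\,du\ \gtrsim\ \int_0^1\frac{\eps}{\eps+u}\,du
  \ \geq\ \eps\log\frac1\eps .
\end{equation*}
So $\eps$ cannot be both positive and small. In an endogenous process, however, resampling
a small fraction of the edges would make it both. The rest of the paper turns this sketch
into a proof, in a form that also allows the two copies to share their entire past.

\section{Main results}\label{sec:main}

We describe the forest fire of \cite{Cr18} as a recursive tree process in the sense of
\cite{AB05}, with time running over the whole real line. Let $\cF$ be the space of locally
finite subsets of $\R$ which are unbounded in both directions. For $F\in\cF$ put
\begin{equation*}
  N_F(t):=\min F\cap(t,\infty),\qquad L_F(t):=\max F\cap(-\infty,t),\qquad
  A_F(t):=t-L_F(t).
\end{equation*}
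Let $\nu$ be the law of the stationary renewal process whose gaps have density
$w\pi/\kappa$. Under $\nu$, the age $A_F$ is the left-continuous version of the stationary
process with generator \eqref{eq:age}.

The vertices of the tree are the finite words $v$ over $\Z$. The root is the empty word
$\rt$, and the children of $v$ are $vi$, $i\in\Z$. The edge from $v$ to $vi$ arrives at
time $\tau_{vi}$. For each $v$, the times $(\tau_{vi})_{i\in\Z}$ form an independent
Poisson process of rate one on $\R$, listed in increasing order with
$\tau_{v0}\leq0<\tau_{v1}$.

Let $F_v\in\cF$ stand for the set of times at which $v$ would burn if the edge to its
parent never arrived. The child $vi$ sends a fire to $v$ at time $N_{F_{vi}}(\tau_{vi})$,
unless an earlier fire at $v$ has destroyed the edge between them. We record these offers
as a collection of open intervals,
\begin{equation*}
  \xi_v:=\bigl\{\bigl(\tau_{vi},N_{F_{vi}}(\tau_{vi})\bigr)\colon i\in\Z\bigr\}.
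\end{equation*}
Then $F=F_v$ and $\xi=\xi_v$ should be related by the rule
\begin{equation}\label{eq:rule}
  s\in F\quad\Longleftrightarrow\quad
  \text{$\xi$ contains an interval $(\tau,s)$ which is disjoint from $F$.}
\end{equation}
In Section~\ref{sec:stationary} we show that \eqref{eq:rule} has a unique solution
$F=\Psi(\xi)$ and that the recursion preserves $\nu$. By Kolmogorov's extension theorem
there is therefore a family $(F_v)$, unique in joint law with the arrival times, such that
\begin{itemize}
\item[(a)] $F_v=\Psi(\xi_v)$ for every $v$;
\item[(b)] for every $h\geq0$, the sets $F_v$, $|v|=h$, are independent with law $\nu$, and
  are independent of $(\tau_v)_{1\leq|v|\leq h}$.
\end{itemize}
This family defines the \emph{stationary forest fire}. The root burns at the times
$\hat F_\rt:=F_\rt$. Recursively, the edge from $v$ to $vi$ is destroyed at time
$d_{vi}:=N_{\hat F_v}(\tau_{vi})$, and $vi$ burns at the times
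$\hat F_{vi}:=\Psi(\xi_{vi}\cup\{(\tau_{vi},d_{vi})\})$. Remark~\ref{r:model} confirms that
the root burns exactly when its cluster becomes infinite, and that no stationary law other
than $\nu$ could be used in (b).

For $r\in\R$ define
\begin{equation*}
  \cG_r:=\sigma\bigl(\tau_v,\ v\neq\rt;\ \ F_v\cap(-\infty,r],\ \text{all }v\bigr).
\end{equation*}
This $\sigma$-field contains all arrival times. By Lemma~\ref{l:rule}(ii) it also contains
the whole history of the forest up to time $r$, including the edges present at that time
and the ages of all vertices. The following theorem thus applies equally if the process is
started at time $0$ and its initial state is regarded as known.

\begin{thm}\label{thm:fire}
  The stationary forest fire is not endogenous. More precisely:
  \begin{itemize}
  \item[(i)] There is a constant $c>0$ such that
  \begin{equation*}
    \E\Bigl[\Var\bigl(\one_{\{F_\rt\cap(0,t)\neq\emptyset\}}\bigm|\cG_0\bigr)\Bigr]
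    \geq ct\qquad\text{for all }t\in[0,1].
  \end{equation*}
  \item[(ii)] If $S>0$ is any $\cG_0$-measurable random time, then $\P(S\in F_\rt)=0$.
  \end{itemize}
\end{thm}

The unconditional variance of the indicator in (i) is at most $t/2$, so the order of the
bound is optimal.

Our second result concerns frozen percolation on a Galton-Watson tree.

\begin{assumpt}\label{a:gw}
  The offspring distribution is a law on $\{0,1,2,\dots\}$ with generating function
  $\varphi$ and mean $m\in(1,\infty]$.
\end{assumpt}

Put $t_c:=1/m$. Let $z(t):=1$ for $t\leq t_c$, and for $t\in(t_c,1]$ let $z(t)\in(0,1)$ be
the unique solution of $t\varphi'(z(t))=1$. Let $\mu$ be the law on $(t_c,1]\cup\{\infty\}$
given by $\mu((t,\infty])=\varphi(z(t))$ for $t\leq1$. The arrival times $\tau_v$ are now
independent and uniform on $[0,1]$, and the time $Y_v$ at which $v$ is frozen from within
its own subtree satisfies Aldous' recursion
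\begin{equation}\label{eq:frozen}
  Y_v=\min_i\gamma(\tau_{vi},Y_{vi}),\qquad
  \gamma(\tau,y):=\begin{cases}y&\text{if }y>\tau,\\ \infty&\text{otherwise,}\end{cases}
\end{equation}
where $\min\emptyset=\infty$. If $Y$ has law $\mu$ and $\tau$ is an independent uniform
variable, then $\gamma(\tau,Y)$ has density $-t\varphi'(z(t))z'(t)=-z'(t)$ on $(t_c,1]$.
Hence $\P(\gamma(\tau,Y)>t)=z(t)$, and \eqref{eq:frozen} preserves $\mu$.
\emph{Frozen percolation} is the family $(Y_v)$ which satisfies \eqref{eq:frozen} and for
which, given the tree and the arrival times up to level $h$, the variables on level $h$ are
independent with law $\mu$. Let $\cH_r$ be generated by the tree, all arrival times and all
variables $Y_v\wedge r$.

\begin{thm}\label{thm:frozen}
  Suppose that Assumption~\ref{a:gw} holds. If $r\in[0,1)$ and $S$ is $\cH_r$-measurable,
  then
  \begin{equation*}
    \P\bigl(Y_\rt=S,\ r<Y_\rt\leq1\bigr)=0 .
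  \end{equation*}
  In particular, $Y_\rt$ is not a function of the tree and the arrival times.
\end{thm}

On the regular tree of degree $d+1\geq3$, the freezing time of a vertex is the minimum of
$d+1$ independent variables $\gamma(\tau,Y)$, one for each branch, with $\varphi(x)=x^d$.
Applying the theorem to one branch while conditioning on the arrival times outside it shows
that this freezing time is not a function of the arrival times either. For $d=2$ this is
the main result of \cite{RST21}, which we do not use.

Here is the plan of the paper. Section~\ref{sec:stationary} deals with a single copy of the
forest fire. In Section~\ref{sec:coupled} we couple two copies whose future edges differ
slightly. Section~\ref{sec:backward} traces a fire backwards and derives a lower bound for
the delay between the copies. Section~\ref{sec:growth} shows that any such bound forces the
copies apart at a linear rate. Both theorems are proved in Section~\ref{sec:proofs}.

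\section{The stationary distribution}\label{sec:stationary}

Two properties of $\nu$ will be needed. The age and its time reversal have the same
stationary law, so
\begin{equation}\label{eq:marginal}
  \P\bigl(A_F(t)\in da\bigr)=\P\bigl(N_F(t)-t\in da\bigr)=\pi(a)\,da .
\end{equation}
Furthermore, the reversed process jumps from the boundary over a level $x$ as often as it
drifts down through that level:
\begin{equation}\label{eq:flux}
  \E\bigl[w(A_F(t));\,A_F(t)\geq x\bigr]=\int_x^\infty w(a)\pi(a)\,da=\pi(x).
\end{equation}
Both identities follow from $\pi'=-w\pi$, which shows that the gaps have tail
$2\pi(a)=\exp(-\int_0^aw)$ and mean $2$.

Let $\xi$ be a collection of bounded open intervals. We call an interval of $\xi$
\emph{isolated} if it contains no right end of an interval of $\xi$. We call $\xi$
\emph{admissible} if only finitely many of its intervals end in any bounded set, and the
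right ends of its isolated intervals are unbounded in both directions. Adding or removing
finitely many intervals preserves admissibility.

\begin{lem}\label{l:rule}
  If $\xi$ is admissible, then \eqref{eq:rule} has a unique solution $F=\Psi(\xi)\in\cF$.
  It has the following properties.
  \begin{itemize}
  \item[(i)] $F\cap(\tau,s]\neq\emptyset$ for every $(\tau,s)\in\xi$.
  \item[(ii)] $F\cap(-\infty,t)$ depends only on the intervals which end in $(-\infty,t)$.
    The same holds with $(-\infty,t]$.
  \item[(iii)] $F\cap(-\infty,t)$ does not change if we remove finitely many intervals
    whose right ends do not belong to $F\cap(-\infty,t)$.
  \end{itemize}
\end{lem}

\begin{proof}
  A solution consists of right ends, so it contains the right end of every isolated
  interval. Start from such a point and go through the later right ends in increasing
  order. At each of them, \eqref{eq:rule} decides membership in terms of the most recent
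  point of $F$. This proves uniqueness. The procedure accepts the right end of every later
  isolated interval, so different starting points give consistent results, and their union
  is a solution. The construction also gives (ii), and (i) is immediate from
  \eqref{eq:rule}. Finally, $F$ still solves \eqref{eq:rule} after the removal of intervals
  whose right ends are not in $F$. Together with (ii) this gives (iii).
\end{proof}

\begin{lem}\label{l:fixed}
  Let $(\tau_i)$ be a Poisson process of rate one, and let $(F_i)$ be independent of it and
  of each other, with law $\nu$. Then $\xi=\{(\tau_i,N_{F_i}(\tau_i))\}$ is almost surely
  admissible, and $\Psi(\xi)$ has law $\nu$.
\end{lem}

\begin{proof}
  By \eqref{eq:marginal}, $\xi$ is a Poisson process with intensity
  $\one_{\{\tau<s\}}\pi(s-\tau)\,d\tau\,ds$. Its right ends form a Poisson process of rate
  one, marked with independent lengths of density $\pi$. Isolated intervals have positive
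  intensity, so $\xi$ is admissible by ergodicity.

  The set $F=\Psi(\xi)$ is stationary. By Lemma~\ref{l:rule}(ii), its successive points
  after any fixed time are stopping times for the marked process of right ends. By
  \eqref{eq:rule}, the gap following $s\in F$ exceeds $a$ if and only if no interval of
  $\xi$ is contained in $(s,s+a)$. By the strong Markov property this has conditional
  probability
  \begin{equation*}
    \exp\Bigl(-\int_s^{s+a}w(s+a-\tau)\,d\tau\Bigr)=2\pi(a)
  \end{equation*}
  given the past. Thus $F$ is a stationary renewal process with the required gap law.
\end{proof}

\begin{rem}\label{r:model}
  The following two observations identify the model, and are not used in the proofs.

  First, suppose that a stationary law on $\cF$ is preserved by the recursion, and let $H$
  be the distribution function of $N_F(0)$. The preceding proof shows that $F$ is a renewal
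  process with gap tail $\exp(-\int_0^aH)$. Hence $H'(a)=H'(0)\exp(-\int_0^aH)$, which gives
  $H'=H'(0)-H^2/2$. Since $H(\infty)=1$, we get $H=w$, and the law is $\nu$.

  Secondly, let $C_v(t)$ consist of $v$ and of the sets $C_{vi}(t)$ for which
  $L_{F_v}(t)\leq\tau_{vi}<t$. Then $C_\rt(t)$ is the cluster of the root just before time
  $t$. If $t\in F_\rt$, repeated use of \eqref{eq:rule} shows that it contains an infinite
  ray. For fixed $t$ and $\zeta\in(0,1)$ put
  $g(a):=\E[\zeta^{|C_\rt(t)|};A_{F_\rt}(t)\geq a]$. Decomposing according to the last fire
  before $t$ gives
  \begin{equation*}
    -g'(a)=\frac\zeta2\exp\Bigl(-\int_0^a(1-g(x))\,dx\Bigr).
  \end{equation*}
  As $g$ and $g'$ vanish at infinity, $g'=g^2/2-g$, and so $g(0)=1-\sqrt{1-\zeta}$. This is
  the size distribution of the steady state cluster of \cite{Cr18}. In particular the
  cluster is finite at all rational times. It only grows between fires, so $C_\rt(t)$ is
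  infinite exactly when $t\in F_\rt$.
\end{rem}

\section{The coupled process}\label{sec:coupled}

Studying endogeny through two copies is the method of \cite{AB05}. We combine it with a
small resampling of the input, as in the theory of noise sensitivity \cite{BKS99}.

Let $\delta\in[0,\frac12]$ and $\delta_\tau:=\delta\one_{\{\tau>0\}}$. Consider a pair
$(F,F')$ of random sets, each with law $\nu$. We write $N,L,A$ for $N_F,L_F,A_F$ and $N'$
for $N_{F'}$. Define a measure on triples by
\begin{equation*}
  M(d\tau,ds,dy):=d\tau\;\P\bigl(N(\tau)\in ds,\ N'(\tau)\in dy\bigr).
\end{equation*}
Let $M_1$ and $M_2$ be its images under $(\tau,s,y)\mapsto(\tau,s,\infty)$ and
$(\tau,s,y)\mapsto(\tau,\infty,y)$, and put
\begin{equation}\label{eq:Lambda}
  \Lambda:=(1-\delta_\tau)M+\delta_\tau M_1+\delta_\tau M_2 .
\end{equation}
Let $\Xi$ be a Poisson process with intensity $\Lambda$, and set
\begin{equation*}
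  \xi:=\{(\tau,s)\colon(\tau,s,y)\in\Xi,\ s<\infty\},\qquad
  \xi':=\{(\tau,y)\colon(\tau,s,y)\in\Xi,\ y<\infty\}.
\end{equation*}
Each of $\xi$ and $\xi'$ has the law of the collection in Lemma~\ref{l:fixed}. We say that
$(F,F')$ is a \emph{$\delta$-coupling} if
\begin{itemize}
\item[(C1)] $(F,F')$ and $(F',F)$ have the same law;
\item[(C2)] $F\cap(-\infty,0]=F'\cap(-\infty,0]$ almost surely;
\item[(C3)] $(\Psi(\xi),\Psi(\xi'))$ has the same law as $(F,F')$.
\end{itemize}

\begin{lem}\label{l:coupling}
  For each $\delta\in[0,\frac12]$ there is a $\delta$-coupling, with law $\P_\delta$, such
  that the following hold. Under $\P_0$, the pair consists of two copies of $F_\rt$ which
  are conditionally independent given $\cG_0$. Moreover, for all measurable
  $U,V\subset\cF$,
  \begin{equation}\label{eq:continuity}
    \lim_{\delta\to0}\P_\delta(F\in U,F'\in V)=\P_0(F\in U,F'\in V).
  \end{equation}
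\end{lem}

\begin{proof}
  Write $F_v^-:=F_v\cap(-\infty,0]$, and let $\cD:=((\tau_v),(F_v^-))$ be the data which
  generate $\cG_0$. Let $K(\cD,\cdot)$ be a regular conditional law of $F_\rt$ given $\cD$,
  and let $\cD_i$ be the data of the subtree rooted at the child $i$. By (a) and (b), the
  pairs $(\cD_i,F_i)$ are independent copies of $(\cD,F_\rt)$, and they are independent of
  $(\tau_i)_{i\in\Z}$. By Lemma~\ref{l:rule}(ii), $F_\rt^-$ is a function of the pairs
  $(\tau_i,F_i^-)$ with $\tau_i<0$. So $\cD$ carries the same information as
  $(\tau_i,\cD_i)_{i\in\Z}$. Given $\cD$, the sets $F_i$ are therefore independent with laws
  $K(\cD_i,\cdot)$. Consequently, almost surely,
  \begin{equation}\label{eq:K}
    K(\cD,\cdot)\ \text{ is the law of }\ \Psi\bigl(\{(\tau_i,N_{F_i}(\tau_i))\}\bigr)
    \ \text{ under }\ \textstyle\bigotimes_iK(\cD_i,dF_i).
  \end{equation}

  Now take a tree in which the edges from each vertex to its children arrive according to
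  three independent Poisson processes, of colors $0,1,2$ and intensities
  $1-\delta_\tau,\delta_\tau,\delta_\tau$. Attach sets $F_v^-$ to its vertices by
  Kolmogorov's theorem, using (a) and (b) restricted to $(-\infty,0]$. This recursion
  involves only edges with negative arrival times, all of which have color $0$. Let $\cD$ be
  obtained by deleting the edges of color $2$, together with the subtrees below them, and
  relabeling. Let $\cD'$ be obtained in the same way by deleting color $1$. Up to level $h$
  these operations depend only on the edges up to level $h$. Hence (a) and (b), restricted
  to $(-\infty,0]$, still hold, and each of $\cD$ and $\cD'$ has the law of the original
  data. Given the colored tree, let $(F,F')$ have law $K(\cD,\cdot)\otimes K(\cD',\cdot)$.
  Then (C1) holds by symmetry, and (C2) holds because both sets have the past $F_\rt^-$. For
  $\delta=0$ we have $\cD=\cD'$, as required.

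  To check (C3), sample a pair $(F_i,F_i')$ in the same way from the colored subtree of each
  child $i$ of the root, conditionally independently. These pairs are independent copies of
  $(F,F')$, and they are independent of the times and colors of the edges at the root. Form
  the triples $(\tau_i,N_{F_i}(\tau_i),N_{F_i'}(\tau_i))$, and replace the third entry by
  $\infty$ for color $1$ and the second entry by $\infty$ for color $2$. By the marking
  theorem the result is a Poisson process with intensity $\Lambda$. By \eqref{eq:K}, applied
  to $\cD$ and to $\cD'$, the conditional law of $(\Psi(\xi),\Psi(\xi'))$ given the colored
  tree is $K(\cD,\cdot)\otimes K(\cD',\cdot)$. This proves (C3).

  Finally, any fixed finite set of coordinates of $\cD$ and $\cD'$ agrees with probability
  tending to one as $\delta\to0$, because for this it suffices that finitely many specified
  edges have color $0$. The function $K(\cdot,V)$ can be approximated in $L^1$ of the law of
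  $\cD$, which does not depend on $\delta$, by bounded functions of finitely many
  coordinates. Therefore $\E|K(\cD,V)-K(\cD',V)|\to0$, and \eqref{eq:continuity} follows.
\end{proof}

\section{The backward path of a fire}\label{sec:backward}

Throughout this section $(F,F')$ is a $\delta$-coupling, realized as
$(\Psi(\xi),\Psi(\xi'))$. No constant will depend on $\delta$ or on the coupling. We
measure the distance between the copies through their first fires after time $-1$:
\begin{equation}\label{eq:eps}
  Y:=N(-1),\qquad Y':=N'(-1),\qquad \eps(t):=\P(Y<t\leq Y')=\P(Y'<t\leq Y).
\end{equation}
By (C2), if $N(\tau)\neq N'(\tau)$, then both of these times are positive. In particular
$\eps(0)=0$.

For a triple $e=(\tau,s,y)$ with $s<\infty$, let $F_e':=\Psi(\xi'\cup\{(\tau,y)\})$ be the
second copy after $e$ has been added to $\Xi$, with $F_e':=F'$ if $y=\infty$. Write $N_e'$
for $N_{F_e'}$. By Lemma~\ref{l:rule}(ii),
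\begin{equation}\label{eq:causal}
  F_e'\cap(-\infty,y)=F'\cap(-\infty,y).
\end{equation}
Define a measure on the variables $(e,\sigma,\Xi)$ by
\begin{equation*}
  \Q(de,d\sigma,d\Xi):=\one_{\{\sigma<s<\infty\}}\,\one_{\{L(s)\leq\tau\wedge\sigma\}}\,
  \pi(s-\sigma)\;\Lambda(de)\,d\sigma\,\P(d\Xi),
\end{equation*}
and put $\hat y:=N_e'(\sigma)$. One should think of a vertex through which a fire of the
first copy passes at time $s$. The fire enters along an edge that arrived at time $\tau$,
and it leaves along an edge that arrived at time $\sigma$. The second copy offers fires to
these two edges at the times $y$ and $\hat y$. The next lemma is the conservation law
announced in the introduction: the weight $\pi$ on the outgoing edge reappears on the
incoming edge.

\begin{lem}\label{l:balance}
  For every measurable $g\geq0$,
  \begin{equation}\label{eq:mecke}
    \int g\,dM=\int_{\{s<\infty\}}\Lambda(de)\int_{-\infty}^sd\sigma\;
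    \E\Bigl[\one_{\{L(s)\leq\tau\wedge\sigma\}}\,g\bigl(\sigma,s,N_e'(\sigma)\bigr)\Bigr].
  \end{equation}
  The image of $\Q$ under $(\sigma,s,\hat y)$ is $\pi(s-\sigma)M(d\sigma,ds,d\hat y)$. Its
  image under $(\tau,s,y)$ is $\pi(s-\tau)\Lambda(d\tau,ds,dy)$, restricted to $s<\infty$.
\end{lem}

\begin{proof}
  Splitting the time axis at the points of $F$ gives
  \begin{equation*}
    \int g\,dM=\E\sum_{s\in F}\int_{L(s)}^sg\bigl(\sigma,s,N'(\sigma)\bigr)\,d\sigma .
  \end{equation*}
  Almost surely every $s\in F$ is the second entry of exactly one triple
  $(\tau,s,y)\in\Xi$. By \eqref{eq:rule}, a triple with $s<\infty$ contributes if and only
  if $L(s)\leq\tau$. We apply the Mecke equation \cite[Theorem 4.1]{LP18}, which states that
  \begin{equation*}
    \E\sum_{e\in\Xi}f(e,\Xi)=\int\E f(e,\Xi\cup\{e\})\,\Lambda(de)
  \end{equation*}
  for measurable $f\geq0$. Adding $e$ does not change $L(s)$, by Lemma~\ref{l:rule}(ii).
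  This proves \eqref{eq:mecke}, and with it the first statement about $\Q$. For the second,
  integrate out $\sigma$ and $\Xi$. Since $\int_0^a\pi=w(a)$, the identity \eqref{eq:flux}
  for the reversed process gives
  \begin{equation*}
    \E\Bigl[\one_{\{L(s)\leq\tau\}}\int_{L(s)}^s\pi(s-\sigma)\,d\sigma\Bigr]
    =\E\bigl[w(A(s));\,A(s)\geq s-\tau\bigr]=\pi(s-\tau).\qedhere
  \end{equation*}
\end{proof}

Next we show that the single pair $(Y,Y')$ controls the delays on edges of all ages.

\begin{lem}\label{l:comparison}
  Let $B\subset(0,1)$ be a Borel set, and let $\beta$ be a measurable function with
  $s\leq\beta(s)\leq2$ on $B$. Put $U:=\{(s,y)\colon s\in B,\ \beta(s)\leq y\leq\infty\}$
  and $C_0:=5\exp(8)+8$. Then
  \begin{equation}\label{eq:comparison}
    M(\R\times U)\leq\Lambda(\R\times U)\leq C_0\,\P\bigl((Y,Y')\in U\bigr).
  \end{equation}
  In particular, for $t\in(0,1]$,
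  \begin{equation}\label{eq:allages}
    \int_\R\P\bigl(N(\sigma)<t\leq N'(\sigma)\bigr)\,d\sigma\leq C_0\,\eps(t),
  \end{equation}
  and $\eps(t)>0$ if $\delta>0$.
\end{lem}

\begin{proof}
  The first inequality holds because a point of $U$ remains in $U$ when $y$ is replaced by
  $\infty$. Put $p:=\P((Y,Y')\in U)$. If $\sigma\leq-1$ and $(N(\sigma),N'(\sigma))\in U$,
  then both entries are positive, so they are equal to $Y$ and $Y'$. Hence
  \begin{equation}\label{eq:monotone}
    \P\bigl((N(\sigma),N'(\sigma))\in U\bigr)\leq p\qquad\text{for }\sigma\leq-1 .
  \end{equation}

  We first treat edges arriving after time $-1$. With probability at least $\exp(-8)$, no
  interval of $\xi$ or $\xi'$ ends in $(-2,2)$. Suppose that this happens, that
  $e\in(-1,\infty)\times U$, and that $\sigma\in(-2,-1)$. Then
  $L(s)\leq-2\leq\tau\wedge\sigma$, and $N_e'(\sigma)\geq\beta(s)$ by \eqref{eq:causal}.
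  So \eqref{eq:monotone} and \eqref{eq:mecke} give
  \begin{equation}\label{eq:young}
    p\geq M\bigl((-2,-1)\times U\bigr)\geq\exp(-8)\,\Lambda\bigl((-1,\infty)\times U\bigr).
  \end{equation}

  For the remaining edges we have $\Lambda=M$, and \eqref{eq:mecke} gives
  \begin{equation}\label{eq:old}
    \Lambda\bigl((-\infty,-1]\times U\bigr)
    =\int_{\{s\in B\}}\Lambda(de)\int_{-\infty}^{-1}
     \P\bigl(L(s)\leq\tau\wedge\sigma,\ N_e'(\sigma)\geq\beta(s)\bigr)\,d\sigma .
  \end{equation}
  We claim that only triples with $y\geq\beta(s)$ contribute. By (C2), $\Lambda$-almost
  every triple with $s\in B$ has $y>0$. For such a triple $F_e'$ and $F$ agree on
  $(-\infty,0]$, by \eqref{eq:causal} and (C2). If $y<\infty$, then $F_e'$ has a point
  $x\in(\tau,y]$ by Lemma~\ref{l:rule}(i). On the event $L(s)\leq\tau$ we must have $x>0$,
  since otherwise $x\in F\cap(\tau,s)$. Thus $N_e'(\sigma)\leq x\leq y$ for $\sigma\leq-1$,
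  which proves the claim.

  For $s>0$ and $\sigma\leq-1$ we have
  \begin{equation*}
    \P\bigl(L(s)\leq\tau\wedge\sigma\bigr)=1-w(s-\tau\wedge\sigma)
    \leq2\exp(\tau\wedge\sigma)\leq2\exp\Bigl(\frac{\sigma}{2}+\frac{\tau\wedge0}{2}\Bigr).
  \end{equation*}
  So \eqref{eq:old} is at most $4\int_{\R\times U}\exp((\tau\wedge0)/2)\,d\Lambda$. By
  \eqref{eq:young} and \eqref{eq:monotone}, this is at most $4(\exp(8)+2)p$. Adding
  \eqref{eq:young} proves \eqref{eq:comparison}.

  Finally take $B=(0,t)$ and $\beta\equiv t$. By (C2), the left-hand side of
  \eqref{eq:allages} is $M(\R\times U)$, and $p=\eps(t)$. Also
  $\Lambda(\R\times U)\geq\delta M_1(0<\tau<s<t)$, which is positive if $\delta>0$.
\end{proof}

We can now prove that the delay of the second copy has a heavy tail.

\begin{lem}\label{l:delay}
  There is an absolute constant $b>0$ such that, for every $u\in(0,1]$,
  \begin{equation}\label{eq:delay}
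    \bigl(u+\eps(s)\bigr)\,\P(Y\in ds,\ Y'\geq s+u)\ \geq\
    b\,\eps(s)\,\P(Y\in ds,\ Y'\geq s)
  \end{equation}
  as measures on $(0,1)$.
\end{lem}

\begin{proof}
  Fix a Borel set $B\subset(0,1)$. By Lemma~\ref{l:balance},
  $\Q(s\in B)=|B|\int_0^\infty\pi(a)^2\,da$ is finite. For $u\in[0,1]$ define the masses of
  ignitions and of cuts by
  \begin{equation*}
    I_u:=\Q(s\in B,\ \hat y<s+u\leq y),\qquad J_u:=\Q(s\in B,\ y<s+u\leq\hat y).
  \end{equation*}
  Lemma~\ref{l:balance} and \eqref{eq:Lambda} show that
  \begin{equation}\label{eq:noise}
  \begin{split}
    I_u-J_u&=\Q(s\in B,\ y\geq s+u)-\Q(s\in B,\ \hat y\geq s+u)\\
           &=\int_{\{s\in B,\;y<s+u\}}\delta_\tau\,\pi(s-\tau)\,M(d\tau,ds,dy).
  \end{split}
  \end{equation}
  This quantity is non-negative and non-decreasing in $u$.

  \emph{Step 1: cuts persist.} We show that $J_u\geq\exp(-u)J_0$. Fix $e=(\tau,s,y)$ with
  $y<s$, fix $\sigma<s$, and consider the events
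  \begin{equation*}
    H_u:=\bigl\{L(s)\leq\tau\wedge\sigma,\ F_e'\cap(\sigma,s+u)=\emptyset\bigr\}.
  \end{equation*}
  Let $R$ be the set of triples $(\tau_1,s_1,y_1)$ with $\tau_1>\tau$ and $s\leq y_1<s+u$.
  The right ends of $\xi'$ have intensity one, so $\Lambda(R)\leq u$.

  Suppose that $\Xi\in H_0$, and remove the triples that lie in $R$. Each of them has
  $s_1>\tau\geq L(s)$, so $s_1\notin F\cap(-\infty,s)$. By Lemma~\ref{l:rule}(iii),
  $F\cap(-\infty,s)$ is unchanged. By Lemma~\ref{l:rule}(ii), so is $F_e'\cap(-\infty,s)$.
  The latter set has a point in $(\tau,y]$, by Lemma~\ref{l:rule}(i). According to
  \eqref{eq:rule}, a point of the new set $F_e'$ in $[s,s+u)$ would therefore be the right
  end of an interval whose left end exceeds $\tau$. All such intervals have been removed.
  Hence $\Xi\setminus R\in H_u$. Since $\Xi\cap R$ and $\Xi\setminus R$ are independent,
  \begin{equation*}
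    \P(H_u)\geq\P(\Xi\cap R=\emptyset)\,\P(\Xi\setminus R\in H_u)\geq\exp(-u)\,\P(H_0).
  \end{equation*}
  Integrating against $\pi(s-\sigma)\,d\sigma\,\Lambda(de)$ over $\{s\in B,\ y<s\}$ gives
  $J_u\geq\exp(-u)J_0$. Together with \eqref{eq:noise} this yields
  \begin{equation}\label{eq:Iu}
    I_u\geq\exp(-u)\,I_0 .
  \end{equation}

  \emph{Step 2: the rate of ignitions.} If $y\geq s+u$, then by \eqref{eq:causal} the events
  $\{\hat y<s+u\}$ and $\{N'(\sigma)<s+u\}$ coincide. Therefore
  \begin{equation*}
    I_u=\int_{\{s\in B,\;y\geq s+u\}}k_u(\tau,s)\,\Lambda(de),
  \end{equation*}
  where
  \begin{equation*}
    k_u(\tau,s):=\int_{-\infty}^s\pi(s-\sigma)\,
       \P\bigl(L(s)\leq\tau\wedge\sigma,\ N'(\sigma)<s+u\bigr)\,d\sigma .
  \end{equation*}
  On the event in this integral, either $N'(\sigma)<s\leq N(\sigma)$ or $F'$ meets
  $[s,s+u)$. The second alternative has probability at most $u/2$. Using $\pi\leq\frac12$,
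  (C1) and \eqref{eq:allages}, we get $k_u(\tau,s)\leq\frac12(C_0\eps(s)+u)$. Now
  \eqref{eq:comparison} with $\beta(s)=s+u$ holds for every Borel set, so it is an
  inequality between measures in $s$. It gives
  \begin{equation}\label{eq:upper}
    I_u\leq\frac{C_0^2}{2}\int_B\bigl(u+\eps(s)\bigr)\,\P(Y\in ds,\ Y'\geq s+u).
  \end{equation}

  For a lower bound, consider the event $\{Y'<s\leq Y\}$. On it we have $L(s)\leq-1$, and
  $Y'>0$ by (C2). So $N'(\sigma)=Y'<s$ for all $\sigma\in(-1,0)$. Since $\pi$ is decreasing,
  \begin{equation}\label{eq:k0}
    k_0(\tau,s)\geq\pi(2)\,\eps(s)\qquad\text{for }s\in(0,1),\ -1<\tau<s .
  \end{equation}
  If $0<Y\leq Y'$, then $(N(\tau),N'(\tau))=(Y,Y')$ for all $\tau\in(-1,0)$. Restricting the
  integral for $I_0$ to these $\tau$, for which $\Lambda=M$, we obtain
  \begin{equation}\label{eq:lower}
    I_0\geq\pi(2)\int_B\eps(s)\,\P(Y\in ds,\ Y'\geq s).
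  \end{equation}
  The lemma follows from \eqref{eq:Iu}, \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

The same balance shows that copies which have separated do not burn simultaneously.

\begin{lem}\label{l:disjoint}
  If $\delta=0$ and $\eps>0$ on $(0,1)$, then $F\cap F'\cap(0,1)=\emptyset$ almost surely.
\end{lem}

\begin{proof}
  Restrict $\Q$ to $s\in(0,1)$. Since $\Lambda=M$, Lemma~\ref{l:balance} gives
  $\Q(y=s)=\Q(\hat y=s)<\infty$. For a fixed triple with $y\neq s$, the event $\hat y=s$
  requires an interval of $\xi'$ to end at the given point $s$, which has probability zero.
  So $\Q(y\neq s,\ \hat y=s)=0$, and hence $\Q(y=s,\ \hat y\neq s)=0$. By \eqref{eq:causal}
  and \eqref{eq:k0},
  \begin{equation*}
    0=\Q(\hat y<s=y)=\int_{\{0<s=y<1\}}k_0(\tau,s)\,dM
    \geq\pi(2)\int_{\{\tau>-1,\;0<s=y<1\}}\eps(s)\,dM .
  \end{equation*}
  Thus, almost surely, the set of $\tau>-1$ with $N(\tau)=N'(\tau)\in(0,1)$ has Lebesgue
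  measure zero. A common point of $F$ and $F'$ in $(0,1)$ would produce a whole interval of
  such $\tau$.
\end{proof}

\section{The growth of the discrepancy}\label{sec:growth}

The lemma of this section concerns two random variables only, and it will serve for both
models. Its conclusion does not depend on how small the initial discrepancy is.

\begin{lem}\label{l:growth}
  Let $b,T\in(0,1]$. Let $(Y,Y')$ be an exchangeable pair with values in $(-\infty,\infty]$,
  and put $\eps(t):=\P(Y<t\leq Y')$. Assume that
  \begin{itemize}
  \item[(i)] on $[0,T]$ the law of $Y$ has a density $f$ with $b\leq f\leq1/b$;
  \item[(ii)] $\eps(0)=0$ and $\eps>0$ on $(0,T]$;
  \item[(iii)] for every $u\in(0,T)$, inequality \eqref{eq:delay} holds on $(0,T-u)$.
  \end{itemize}
  Then $\eps(t)\geq ct$ for all $t\in[0,T]$, where $c>0$ depends only on $b$.
\end{lem}

\begin{proof}
  On $[0,T]$ the minimum $Y\wedge Y'$ has a density $\rho$ with $0\leq\rho\leq2f$. Since
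  $\eps(t)=\P(Y\wedge Y'<t)-\P(Y'<t)$, the function $\eps$ is absolutely continuous, and
  \begin{equation*}
    \eps'=\rho-f,\qquad|\eps'|\leq1/b .
  \end{equation*}
  Exchangeability gives $\P(Y\in ds,\ Y'\geq s)\geq\frac12\rho(s)\,ds$. Take a regular
  conditional law of $Y'$ given $Y$. By (iii), for almost every $s$,
  \begin{equation*}
    f(s)\,\P(Y'\geq s+u\mid Y=s)\geq\frac b2\cdot\frac{\eps(s)\rho(s)}{u+\eps(s)}
  \end{equation*}
  for all rational $u\in(0,T-s)$. By left-continuity this extends to all $u\in(0,T-s]$.
  Taking $u=t-s$ and integrating over $s$, we obtain
  \begin{equation}\label{eq:volterra}
    \eps(t)\geq\frac b2\int_0^t\frac{\eps(s)\rho(s)}{t-s+\eps(s)}\,ds,\qquad t\in[0,T].
  \end{equation}

  Define $a_0:=1$ and $a_j:=\frac{b^2}{12}\sum_{i<j}a_i/(j-i)$ for $j\geq1$. This sequence
  is unbounded. Otherwise its generating function $a(x)$ would be finite on $[0,1)$ and
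  would satisfy $a(x)\bigl(1+\frac{b^2}{12}\log(1-x)\bigr)=1$, which is impossible for $x$
  close to $1$. Choose $n$ with $a_n>32/b^4$, and put $\ell:=4n/b$.

  For $\alpha>0$ let $t_\alpha$ be the first time at which $\eps$ equals $\alpha$, with
  $t_\alpha:=T$ if there is no such time in $[0,T]$. We claim that
  \begin{equation}\label{eq:doubling}
    t_{2\alpha}\leq t_\alpha+\ell\alpha .
  \end{equation}
  Suppose not, and put $h:=4\alpha/b$. Then $t_\alpha+nh<T$, $\eps(t_\alpha)=\alpha$, and
  $\eps\leq2\alpha$ on $[0,t_\alpha+nh]$. For $0\leq j\leq n$ set
  \begin{equation*}
    B_j:=\bigl(t_\alpha+(j-1)h,\ t_\alpha+jh\bigr]\cap[0,T],\qquad
    q_j:=\int_{B_j}\eps(s)\rho(s)\,ds .
  \end{equation*}
  Since $\rho\leq2/b$, we have $q_n\leq16\alpha^2/b^2$.

  On the closure of $B_0$ the function $\eps$ is largest at the right end, so
  $\int_{B_0}\eps\eps'\geq0$. The bound $|\eps'|\leq1/b$ shows that $t_\alpha\geq b\alpha$
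  and that $\eps(s)\geq\alpha-(t_\alpha-s)/b$ for $s\leq t_\alpha$. As $h\geq b\alpha$, it
  follows that
  \begin{equation*}
    q_0\geq\int_{B_0}\eps(s)f(s)\,ds\geq\frac{b^2\alpha^2}{2}.
  \end{equation*}

  For $j\geq1$ we have $\int_{B_j}\rho=\int_{B_j}(f+\eps')\geq bh-2\alpha=2\alpha$. If
  $t\in B_j$ and $s\in B_i$ with $i<j$, then
  $t-s+\eps(s)\leq(j-i+1)h+2\alpha\leq3(j-i)h$. Multiplying \eqref{eq:volterra} by $\rho(t)$
  and integrating over $B_j$ therefore gives
  \begin{equation*}
    q_j\geq2\alpha\cdot\frac b2\sum_{i<j}\frac{q_i}{3(j-i)h}
       =\frac{b^2}{12}\sum_{i<j}\frac{q_i}{j-i}.
  \end{equation*}
  By induction $q_n\geq a_nq_0>16\alpha^2/b^2$. This contradiction proves
  \eqref{eq:doubling}.

  By (ii), $t_\alpha\to0$ as $\alpha\to0$. Summing \eqref{eq:doubling} over the levels
  $2^{-k}\alpha$, $k\geq1$, gives $t_\alpha\leq\ell\alpha$ for every $\alpha>0$. Given
  $t\in(0,T]$, take $\alpha:=t/(2\ell)$. Then $t_\alpha<t$, so $\eps(t_\alpha)=\alpha$ and
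  $\int_0^t\eps\rho\geq\int_0^{t_\alpha}\eps\eps'=\alpha^2/2$. The denominator in
  \eqref{eq:volterra} is at most $t-s+s/b\leq t/b$. Hence $\eps(t)\geq b^2t/(16\ell^2)$.
\end{proof}

\section{The conditional law of the fire times}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:fire}]
  Let $\eps_\delta$ be the function \eqref{eq:eps} for the coupling $\P_\delta$ of
  Lemma~\ref{l:coupling}. On $[0,1]$ the variable $Y=N(-1)$ has density
  $\pi(1+s)\in[\pi(2),\frac12]$. For $\delta>0$, Lemmas~\ref{l:comparison} and
  \ref{l:delay} supply the other two hypotheses of Lemma~\ref{l:growth}, with $T=1$ and with
  $b$ independent of $\delta$. So $\eps_\delta(t)\geq ct$ on $[0,1]$, with $c$ independent
  of $\delta$. By \eqref{eq:continuity},
  \begin{equation}\label{eq:linear}
    \eps_0(t)\geq ct,\qquad t\in[0,1].
  \end{equation}
  Under $\P_0$ the two copies are conditionally independent given $\cG_0$. The expected
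  conditional variance in (i) therefore equals $\P_0(N(0)<t\leq N'(0))$. By (C2) this is at
  least $\eps_0(t)$, which proves (i).

  Let $S$ be $\cG_0$-measurable. By \eqref{eq:linear} and Lemma~\ref{l:disjoint},
  \begin{equation*}
    \E\Bigl[\P\bigl(S\in F_\rt\cap(0,1)\bigm|\cG_0\bigr)^2\Bigr]
    \leq\P_0\bigl(F\cap F'\cap(0,1)\neq\emptyset\bigr)=0 .
  \end{equation*}
  Shifting all times by $-r$ and relabeling the children preserves (a) and (b), and hence
  the law of the model, and it turns $\cG_r$ into $\cG_0$. Thus
  $\P(S\in F_\rt\cap(r,r+1))=0$ for every $\cG_r$-measurable $S$. Since $\cG_0\subset\cG_r$
  for $r\geq0$, the choices $r=0,\frac12,1,\frac32,\dots$ prove (ii).
\end{proof}

In frozen percolation a vertex has no age to be reset. The balance of
Section~\ref{sec:backward} then needs no weight, and it takes the form of the identity
\eqref{eq:fpbalance} below. For scale invariant solutions in the binary case, this identity
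corresponds to the differential equation studied in \cite{RST21}.

\begin{proof}[Proof of Theorem~\ref{thm:frozen}]
  The $\sigma$-fields $\cH_r$ increase with $r$, and $\mu$ gives no mass to
  $[0,t_c]\cup\{1\}$. It is therefore enough to fix $t_c<r<r_1<1$ and to prove that
  \begin{equation}\label{eq:fpgoal}
    \P(r<Y=Y'<r_1)=0
  \end{equation}
  for two copies $Y,Y'$ of $Y_\rt$ which are conditionally independent given $\cH_r$.
  Indeed, the left-hand side is an upper bound for $\E[\P(r<Y_\rt=S<r_1\mid\cH_r)^2]$.

  \emph{Step 1: the coupling.} Let $\cD$ be the data which generate $\cH_r$, and let
  $K(\cD,\cdot)$ be the conditional law of $Y_\rt$. Fix $\delta\in[0,\frac12]$. Define
  $\cD'$ by replacing each $\tau_v>r$, independently with probability $\delta$, by a fresh
  uniform variable on $(r,1)$. Denote the resulting arrival times by $\tau_v'$. The pairs
  $(\tau_v,\tau_v')$ are independent, each of them is exchangeable, and
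  $\tau_v\wedge r=\tau_v'\wedge r$. Moreover $\gamma(\tau,y)\wedge r$ is a function of
  $(\tau\wedge r,y\wedge r)$. Looking at the tree up to each level $h$, we see that
  $(\cD,\cD')$ is exchangeable.

  Given $(\cD,\cD')$, let $(Y,Y')$ have law $K(\cD,\cdot)\otimes K(\cD',\cdot)$. This pair
  is exchangeable, has marginals $\mu$, and satisfies $Y\wedge r=Y'\wedge r$. The variable
  $Y_\rt\wedge r$ is a function of the edges at the root and the data of the subtrees, so
  the analogue of \eqref{eq:K} holds, by the same argument. Consequently
  \begin{equation}\label{eq:fprde}
    (Y,Y')\overset{d}{=}\bigl(\min_iX_i,\ \min_iX_i'\bigr).
  \end{equation}
  Here the number of terms has generating function $\varphi$, and the $(X_i,X_i')$ are
  independent copies of $(X,X'):=(\gamma(\tau,Y),\gamma(\tau',Y'))$, where $(\tau,\tau')$ is
  distributed as $(\tau_v,\tau'_v)$ and independent of $(Y,Y')$. Put
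  $\eps(t)=\eps_\delta(t):=\P(Y<t\leq Y')$. Any finite set of coordinates of $\cD$ and
  $\cD'$ agrees with probability tending to one as $\delta\to0$. So
  $\eps_\delta(t)\to\eps_0(t)$, as in the proof of \eqref{eq:continuity}.

  \emph{Step 2: the balance.} For $r\leq s\leq t\leq r_1$ put
  $Z(s,t):=\P(X\geq s,\ X'\geq t)$. Considering the event $\tau=\tau'>r_1$, we find
  \begin{equation*}
    0<\tfrac12(1-r_1)\leq Z(s,t)\leq z(s)\leq z(r)<1 .
  \end{equation*}
  On the interval $[\frac12(1-r_1),z(r)]$, both $\varphi'$ and $\varphi''$ are bounded above
  and bounded away from zero. In what follows, $C$ and the constants implied by $\asymp$
  depend only on $\varphi$, $r$ and $r_1$.

  The law of $X$ has no finite atoms, so a finite minimum in \eqref{eq:fprde} is attained by
  a single child. Hence, for $u\geq0$ and as measures on $(r,r_1-u)$,
  \begin{align*}
    \P(Y\in ds,\ Y'\geq s+u)&=\varphi'\bigl(Z(s,s+u)\bigr)\,\P(X\in ds,\ X'\geq s+u),\\
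    \P(X\in ds,\ X'\geq s+u)&=s\,\P(Y\in ds,\ Y'\geq s+u)+\Gamma_u(ds),
  \end{align*}
  where $\Gamma_u(ds):=\P(Y\in ds,\ \tau<s,\ Y'<s+u,\ Y'\leq\tau')$ accounts for the cuts.
  Since $s=1/\varphi'(z(s))$, we obtain
  \begin{equation}\label{eq:fpbalance}
    D(s,u)\,\P(Y\in ds,\ Y'\geq s+u)=\Gamma_u(ds),\qquad
    D(s,u):=\frac1{\varphi'(Z(s,s+u))}-\frac1{\varphi'(z(s))}.
  \end{equation}
  Now $D(s,u)\asymp z(s)-Z(s,s+u)$. By \eqref{eq:fprde},
  \begin{equation}\label{eq:fpeps}
    \eps(s)=\varphi(z(s))-\varphi(Z(s,s))\asymp z(s)-Z(s,s).
  \end{equation}
  Also $0\leq Z(s,s)-Z(s,s+u)\leq z(s)-z(s+u)\leq Cu$. So $D(s,0)\asymp\eps(s)$ and
  $D(s,u)\leq C(u+\eps(s))$. As $\Gamma_u\geq\Gamma_0$, the identity \eqref{eq:fpbalance}
  implies \eqref{eq:delay} on $(r,r_1-u)$, with $b$ independent of $\delta$.

  \emph{Step 3: conclusion.} On $[r,r_1]$ the density of $Y$ is $1/(s^3\varphi''(z(s)))$,
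  which is bounded above and bounded away from zero. We have $\eps(r)=0$. If $\delta>0$ and
  $s\in(r,r_1]$, then
  \begin{equation*}
    z(s)-Z(s,s)=\P(X'<s\leq X)\geq\P(\tau'<Y'<s<\tau)>0,
  \end{equation*}
  so $\eps(s)>0$ by \eqref{eq:fpeps}. Lemma~\ref{l:growth}, applied to $(Y-r,Y'-r)$ with
  $T=r_1-r$, gives $\eps_\delta(s)\geq c(s-r)$ uniformly in $\delta>0$. Letting $\delta\to0$
  shows that $\eps_0>0$ on $(r,r_1]$.

  Finally take $\delta=0$, so that $\tau=\tau'$. If the two minima in \eqref{eq:fprde} are
  equal and finite, then almost surely they are attained by the same child. Therefore, on
  $(r,r_1)$,
  \begin{equation*}
    \P(Y=Y'\in ds)=s\,\varphi'\bigl(Z(s,s)\bigr)\,\P(Y=Y'\in ds).
  \end{equation*}
  By \eqref{eq:fpeps} we have $Z(s,s)<z(s)$, so $s\varphi'(Z(s,s))<s\varphi'(z(s))=1$. This
  proves \eqref{eq:fpgoal}. The last assertion of the theorem follows from the case $r=0$,
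  because $\P(Y_\rt\leq1)=1-\varphi(z(1))>0$.
\end{proof}

\end{document}
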